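\documentclass{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\tdis}{t_{\mathrm{dis}}}
\newcommand{\sol}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The sharp dissipation time of exponentially mixing flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
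\keywords{enhanced dissipation, mixing}

\begin{abstract}
We determine how slowly an exponentially mixing incompressible flow can dissipate a passive scalar with small diffusivity~$\kappa$. Among velocity fields bounded in~$C^\alpha$, the largest possible dissipation time has order $1/\kappa$ if $\alpha=0$, order $\kappa^{-(1-\alpha)/(1+\alpha)}\abs{\log\kappa}^2$ if $0<\alpha\le1$, and order $\abs{\log\kappa}$ if $\alpha>1$. Each of these is attained by a single flow which does not depend on~$\kappa$, and whose mixing rate does not depend on the initial time. In particular, the known $\abs{\log\kappa}^2$ bound is sharp for flows with bounded gradient, and improves to $\abs{\log\kappa}$ once the gradient is uniformly H\"older continuous. We also construct a uniformly smooth, exponentially mixing flow whose mixing is not uniform in the diffusivity.
\end{abstract}
\maketitle

\section{Introduction}

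\subsection{Main results}
This paper finds the largest dissipation time that an exponentially mixing flow of given H\"older regularity can have. The statements come first, and earlier work is reviewed in Section~\ref{s:review}.

Let $d\ge2$, let $\T^d=\R^d/\mathbb Z^d$, and let $u$ be a time dependent, divergence-free vector field on~$\T^d$. For $\kappa>0$ we compare the equations
\begin{align}
\label{e:ad}\partial_t\theta+u\cdot\nabla\theta&=\kappa\Delta\theta,\\
\label{e:transport}\partial_t\phi+u\cdot\nabla\phi&=0.
\end{align}
Unlabelled norms and inner products are those of $L^2$. For mean-zero functions we set $\norm{\phi}_{H^1}=\norm{\nabla\phi}$, and $H^{-1}$ carries the dual norm. Let $\tdis^s(u,\kappa)$ be the least $t$ such that $\norm{\theta_{s+t}}\le\frac12\norm{\theta_s}$ for every solution of~\eqref{e:ad} with mean-zero data at time~$s$. The \emph{dissipation time} is $\tdis=\sup_{s\ge0}\tdis^s$.

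We call $u$ \emph{exponentially mixing} if there are $D<\infty$ and $\gamma\in(0,1]$ such that the solution of~\eqref{e:transport} with mean-zero data $\phi_s\in H^1$ satisfies
\begin{equation}\label{e:mix}
\norm{\phi_{s+t}}_{H^{-1}}\le De^{-\gamma t}\norm{\phi_s}_{H^1}\qquad\text{for all }s,t\ge0.
\end{equation}
If $u$ is too rough for~\eqref{e:transport} to be well posed, we only ask that~\eqref{e:mix} hold for some weakly continuous weak solution with $\norm{\phi_{s+t}}\le\norm{\phi_s}$.

Cooperman, Iyer, Rowan and Son~\cite{CIRS} constructed a $\kappa$-dependent family of uniformly bounded flows which mix at a uniform exponential rate and have dissipation time of order $1/\kappa$. Our first theorem achieves this with one flow, and gives the corresponding example in every H\"older class. Define
\begin{equation}\label{e:Talpha}
T_\alpha(\kappa)=\begin{cases}
\kappa^{-1}&\alpha=0,\\
\kappa^{-\frac{1-\alpha}{1+\alpha}}\abs{\log\kappa}^2&0<\alpha\le1,\\
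\abs{\log\kappa}&\alpha>1.
\end{cases}
\end{equation}

\begin{theorem}\label{t:lower}
For every $d\ge2$ and $\alpha\ge0$ there is a divergence-free $u\in C^\infty([0,\infty)\times\T^d)$, independent of~$\kappa$, with the following properties.
\begin{enumerate}
\item \emph{(Uniform $C^\alpha$ bound)} We have $\sup_{t\ge0}\norm{u_t}_{C^\alpha}<\infty$.
\item \emph{(Exponential mixing)} The bound~\eqref{e:mix} holds.
\item \emph{(Slow dissipation)} There is $c>0$ such that for all sufficiently small $\kappa>0$ and all $s\ge0$,
\[
\tdis^s(u,\kappa)\ge c\,T_\alpha(\kappa).
\]
\end{enumerate}
\end{theorem}

Our second theorem shows that no flow is slower.

\begin{theorem}\label{t:upper}
Let $\alpha\ge0$, and let $u\in L^\infty([0,\infty);C^\alpha(\T^d))$ be divergence-free and exponentially mixing. (For $\alpha=1$ a Lipschitz bound suffices.) There is $C=C(u,\alpha)$ such that for all sufficiently small $\kappa>0$,
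\[
\tdis(u,\kappa)\le C\,T_\alpha(\kappa).
\]
\end{theorem}

\begin{remark}
Theorem~\ref{t:upper} is the Poincar\'e bound when $\alpha=0$, and is due to~\cite{FI,CZDE} when $\alpha=1$. Whether $\abs{\log\kappa}^2$ can be replaced by $\abs{\log\kappa}$ is recorded as an open question in~\cite{CIS,CIRS}. The answer depends on the regularity. It is no for flows bounded in $C^1$, by Theorem~\ref{t:lower}. It is yes for flows bounded in $C^{1,\beta}$ for some $\beta>0$, by Theorem~\ref{t:upper}.
\end{remark}

Here is the idea behind Theorem~\ref{t:lower} for $0<\alpha\le1$. The bound~\eqref{e:mix} allows a region of radius $r$, which we call an island, to stay unmixed for a time of order $\abs{\log r}$. We stir only outside the island, and empty it with shears of speed $a\approx r/\abs{\log r}$ and wavelength $\ell=a^{1/\alpha}$. These shears are bounded in $C^\alpha$. When $\kappa\gtrsim a\ell$, diffusion averages them out, and the scalar stays in the island for the diffusive time $r^2/\kappa$. For $\kappa\approx a\ell$ this time is of order $T_\alpha(\kappa)$. Using islands of all sizes at once handles every $\kappa$. Most of the work lies in proving that such a flow can still satisfy~\eqref{e:mix}.

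\subsection{Time homogeneous mixing}
The mixing bound in~\cite[Theorem~1.1]{CIRS} holds at even integer times, with a prefactor that grows with the initial time. Our construction is also random, but we choose the realization with the Lov\'asz local lemma (see Lemma~\ref{l:select}). This gives~\eqref{e:mix} for all real $s,t\geq0$ with one constant~$D$.

In particular, the case $\alpha>1$ of Theorem~\ref{t:lower} gives a $C^{1,\beta}$ flow with a time homogeneous exponential mixing rate in every dimension $d\ge2$. Such a flow was asked for in~\cite[\S1.2]{CIRS}. On $\T^3$, and hence on $\T^{3m}$, Jiang and Zhang~\cite{JZ} have already found a smooth autonomous example. Our flows are not periodic in time, and we do not know the answer to the following.

\begin{problem}
For $0<\alpha\le1$, can the flow in Theorem~\ref{t:lower} be time periodic?
\end{problem}

\subsection{Enhanced dissipation}
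The case $\alpha>1$ of Theorem~\ref{t:upper} comes from a comparison of~\eqref{e:ad} with~\eqref{e:transport}. Suppose that for all $t,x,y$,
\begin{equation}\label{e:modulus}
\abs{\nabla u_t(x)}\le A,\qquad\abs{\nabla u_t(x)-\nabla u_t(y)}\le\omega(\abs{x-y}),
\end{equation}
where $A\ge1$, and $\omega$ is increasing with $\omega(0+)=0$ and $\omega(r)\ge r$. Matrices carry the operator norm. Let $\sol_{s,t}$ be the solution operator of~\eqref{e:transport} from time $s$ to time $t$.

\begin{proposition}\label{p:close}
Assume~\eqref{e:modulus}, let $\kappa$ be sufficiently small, and set $t_\kappa=\abs{\log\omega(\kappa^{1/6})}/(3A)$. For all $s\ge0$ and $0\le t\le t_\kappa$, every solution of~\eqref{e:ad} satisfies
\[
\norm{\theta_{s+t}-\sol_{s,s+t}\theta_s}\le9\bigl(\norm{\theta_s}^2-\norm{\theta_{s+t}}^2\bigr)^{1/2}+C_d\,\kappa^{1/6}\norm{\theta_s}.
\]
\end{proposition}

For Lipschitz flows, the comparison in~\cite[\S5]{CIRS} leads to a factor $\sqrt t$ in front of the first term, and that factor is the source of the second logarithm. Removing it gives the following.

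\begin{corollary}\label{c:modulus}
There is an absolute constant $C$ such that if $u$ satisfies~\eqref{e:mix} and~\eqref{e:modulus}, then for all sufficiently small $\kappa$,
\[
\tdis(u,\kappa)\le\frac{CA\abs{\log\kappa}^2}{\gamma^2\abs{\log\omega(\kappa^{1/6})}}.
\]
In particular $\tdis=o(\abs{\log\kappa}^2)$. If $\omega(r)$ is a multiple of $r^\beta$ with $0<\beta\le1$, then $\tdis\le7CA\beta^{-1}\gamma^{-2}\abs{\log\kappa}$.
\end{corollary}

If $D$ in~\eqref{e:mix} is replaced by $D(1+s^p)$, as is typical for random flows, the same proof gives this bound for $\tdis^0$.

\subsection{Failure of uniform in diffusivity mixing}
The usual heuristic for a logarithmic dissipation time is that~\eqref{e:mix} should survive the addition of small noise. That would give constants $C,\gamma'>0$ such that
\begin{equation}\label{e:uniform}
\norm{\theta_t}_{H^{-1}}\le C\kappa^{-C}e^{-\gamma't}\norm{\theta_0}_{H^1}
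\end{equation}
for all small $\kappa$ and all mean-zero solutions of~\eqref{e:ad}. For smooth flows the conclusion of this heuristic is true, by Theorem~\ref{t:upper}. Its premise is false.

\begin{theorem}\label{t:unstable}
There is an exponentially mixing, divergence-free $u$ on $\T^2$, with all space-time derivatives bounded, such that the following holds. For every $M>0$ there is $c_M>0$ such that, along a sequence $\kappa\to0$, equation~\eqref{e:ad} has mean-zero solutions with
\[
\norm{\theta_0}=1,\qquad\norm{\theta_0}_{H^1}\le\kappa^{-1/2},\qquad\norm{\theta_{M\abs{\log\kappa}}}\ge c_M.
\]
Consequently~\eqref{e:uniform} fails for every choice of $C$ and $\gamma'$.
\end{theorem}

Cooperman, Iyer and Son~\cite[Question~1.9]{CIS} asked whether the stochastic flow of an exponentially mixing field must mix at a controlled rate. Such a bound can be averaged over the noise. So Theorem~\ref{t:unstable} gives a negative answer, if controlled means that the exponent is independent of $\kappa$ and the prefactor has expectation polynomial in $1/\kappa$.

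\subsection{Literature review}\label{s:review}
Constantin, Kiselev, Ryzhik and Zlato\v s~\cite{CKRZ} characterized the autonomous flows with $\tdis=o(1/\kappa)$. Feng and Iyer~\cite{FI} and Coti Zelati, Delgadino and Elgindi~\cite{CZDE} turned mixing rates into dissipation times, and~\cite{CIRS} refined their bounds. All of these works compare~\eqref{e:ad} with~\eqref{e:transport} on a time interval where little energy is lost. Our proof of Theorem~\ref{t:upper} follows the same scheme with different comparison estimates.

A Lipschitz flow cannot dissipate in time $o(\abs{\log\kappa})$; see for instance~\cite{Seis}. The matching upper bound was known for particular systems, among them stochastically forced Navier--Stokes flows~\cite{BBPS}, alternating piecewise linear shears~\cite{ELM}, contact Anosov flows~\cite{TZ}, and the smooth random flows of~\cite{Melzi}. It was also known under hypotheses that go beyond~\eqref{e:mix}: decay of the noisy correlations~\cite{FNW}, Harris conditions for the two point chain~\cite{CIS}, and annealed mixing in a negative Sobolev space~\cite{ACF}. These hypotheses give mixing that is uniform in $\kappa$, which by Theorem~\ref{t:unstable} is not available in general.

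The work closest to Theorem~\ref{t:lower} is~\cite{CIRS}. The observation that fine shears with a stream function of size $O(\kappa)$ move particles without enhancing dissipation is theirs, and Proposition~\ref{p:lower} below is a local form of their lower bound. By rescaling time they also obtain a $C^1$ bounded family, whose mixing rate degenerates with $\kappa$. They leave open whether a single flow can attain $\abs{\log\kappa}^2$~\cite[\S1.4]{CIRS}.

Our mixing proof uses the principle, from~\cite{DKK}, that mixing of the two point chain implies mixing of typical realizations; see also~\cite{BCZG}. We study this chain in $L^2$, where the fine shears act isometrically. Spectral gaps on $L^2$ for random volume preserving maps appear in work of DeWitt and Dolgopyat~\cite{DD}. Inequality~\eqref{e:poincare} below is a nonlocal relative of the weighted Poincar\'e inequalities of Boas and Straube~\cite{BS}.

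\subsection*{Plan of this paper}
Section~\ref{s:proof} constructs $u$ and reduces Theorem~\ref{t:lower} to two lemmas on mixing and one energy estimate. The lemmas are proved in Section~\ref{s:mixing} and the energy estimate in Section~\ref{s:lower}. Section~\ref{s:upper}, which can be read on its own, proves Proposition~\ref{p:close}, Corollary~\ref{c:modulus} and Theorem~\ref{t:upper}. Section~\ref{s:unstable} proves Theorem~\ref{t:unstable}.

\section{Proof of Theorem \ref{t:lower}}\label{s:proof}

\subsection{Construction of $u$}
We first need a random field that stirs the complement of a family of islands. Let $\abs{\cdot}_1$ denote the $\ell^1$ distance on $\T^d$. Given at most countably many points $z_j\in\{x_d=0\}$ and numbers $b_j\in[-\frac18,\frac18]$, set
\begin{equation}\label{e:delta}
\delta(x)=\inf_j\bigl(\abs{x-z_j}_1-b_j\bigr).
\end{equation}
For $G\subseteq\T^d$, let $\Theta_G$ be the orthogonal projection of $L^2(\T^d)$ onto the mean-zero functions supported in $G$. The \emph{two point operator} of a random volume preserving bijection $\Phi$ is the contraction of $L^2(\T^d\times\T^d)$ given by
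\[
P_\Phi F(x,y)=\E F(\Phi^{-1}x,\Phi^{-1}y).
\]

\begin{lemma}[Stirring field]\label{l:stir}
For every $\epsilon>0$ there is $A=A(d,\epsilon)\ge1$ with the following property. For every $\delta$ of the form~\eqref{e:delta} there are random divergence-free fields $v^\sigma$ on $[0,1]\times\T^d$, indexed by $\sigma\in[0,\frac1{16}]$ and with time one maps $\Psi^\sigma$, such that:
\begin{enumerate}
\item The field $v^\sigma$ vanishes on $\{\delta\le0\}$ and for $t$ in a deterministic neighborhood of $\{0,1\}$. It is Lipschitz in space, with $\abs{v^\sigma}+\abs{\nabla v^\sigma}\le A$. If $\sigma>0$, it is smooth and each space-time derivative has a deterministic bound.
\item For $G=\{\delta>\sigma\}$ we have $\norm{P_{\Psi^\sigma}(\Theta_G\otimes\Id)}_{L^2\to L^2}\le\epsilon$.
\item The measure of $\{\Psi^\sigma\ne\Psi^0\}$ tends to $0$ as $\sigma\to0$, uniformly over realizations.
\end{enumerate}
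\end{lemma}

It is essential that $A$ does not depend on the islands. We write $\Gamma=\sqrt d\,e^A$, so that all flow maps of $v^\sigma$ are $\Gamma$-bi-Lipschitz for $\abs{\cdot}_1$.

For $\alpha>1$ no islands are needed. We take $\delta(x)=\abs x_1+\frac18$ and $\sigma=\frac1{16}$, so that $G=\T^d$, and let $u$ be the concatenation of independent copies of $v^\sigma$.

Now let $\alpha\in[0,1]$. The islands are indexed by all $j\ge1$ if $\alpha>0$, and by $j\in\{1,2\}$ if $\alpha=0$. For a small $\rho\in(0,\frac1{64}]$ put
\[
z_j=2^{-j}e_1,\qquad r_j=\rho^j,\qquad a_j=\frac{4r_j}{j},\qquad Q_j(r)=\{\abs{x-z_j}_1\le r\}.
\]
We take $\rho$ so small that the sets $Q_j^*=Q_j(8r_j\Gamma^{8j})$ are pairwise disjoint.

We call the time interval $[n,n+1)$ \emph{step $n$}. Write $n=2jq+p$ with $0\le p<2j$. Island $j$ \emph{rests} in step $n$ if $p<j$, and then we set $b_j(n)=r_j$ and $H_j=0$. Otherwise it \emph{shears}, and we set $b_j(n)=8r_j$ and
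\begin{equation}\label{e:H}
H_j(t,x)=\zeta(t)\,a_j\ell_j\,\chi\Bigl(\frac{x-z_j}{r_j}\Bigr)\sin\Bigl(\frac{x_2}{\ell_j}+\frac{q\pi}2\Bigr).
\end{equation}
Here $\zeta\colon\R\to[0,2]$ is smooth and $1$-periodic, has mean $1$, and vanishes near the integers. The smooth cutoff $\chi\colon\R^d\to[0,1]$ equals $1$ on $\{\abs y_1\le6\}$ and is supported in $\{\abs y_1\le7\}$. The wavelengths are
\[
\ell_j=a_j^{1/\alpha}\quad\text{if }\alpha>0,\qquad\ell_j=\mu_{2m+j}\ \text{ for }t\in[8m,8m+8)\quad\text{if }\alpha=0,
\]
where the deterministic sequence $r_2\ge\mu_1>\mu_2>\cdots$ will be chosen below. In both cases,
\begin{equation}\label{e:ell}
0<\ell_j\le4r_j,\quad\text{and $\ell_j$ is constant on each interval }[4jk,4j(k+1)).
\end{equation}

Let $\delta_n$ be the function~\eqref{e:delta} with radii $b_j(n)$. Let $v_n^\sigma$ and $\Psi_n^\sigma$ be given by Lemma~\ref{l:stir} for $\delta_n$, independently for different $n$. Choose deterministic $\sigma_n>0$ such that $\abs{\{\Psi_n^{\sigma_n}\ne\Psi_n^0\}}\le2^{-n}$. With $\nabla^\perp H=\partial_2H\,e_1-\partial_1H\,e_2$, define
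\begin{equation}\label{e:u}
u(t,x)=v_n^{\sigma_n}(t-n,x)+\sum_j\nabla^\perp H_j(t,x)\qquad\text{for }t\in[n,n+1).
\end{equation}
Only islands with $j\le n$ can shear in step $n$, so $u$ is smooth.

\subsection{Proof of Theorem \ref{t:lower}}
By a \emph{realization} of $u$ we mean any field in the support of its law, for the topology of $C^\infty_{\mathrm{loc}}$. The bounds and vanishing properties in Lemma~\ref{l:stir}(1) are closed conditions, so they hold for every realization. The proof rests on two further results.

\begin{lemma}\label{l:mix}
If $\epsilon$ and then $\rho$ are chosen small enough, depending only on $d$, then some realization of $u$ satisfies~\eqref{e:mix}. For $\alpha\le1$ this holds for all wavelengths obeying~\eqref{e:ell}, with $D$ and $\gamma$ independent of the wavelengths.
\end{lemma}

\begin{proposition}\label{p:lower}
Let $u$ be smooth and divergence-free. Suppose that for $t\ge s$ we have $u=\nabla^\perp H$ and $\abs H\le\kappa$ on an open set $U$. Let $\varphi\in C_c^\infty(U)$ have $\norm\varphi=1$. Then the solution of~\eqref{e:ad} with $\theta_s=\varphi$ satisfies
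\[
\norm{\theta_{s+t}}\ge1-\sqrt{2\kappa t}\,\norm{\nabla\varphi}\qquad\text{for all }t\ge0.
\]
\end{proposition}

We also use a standard estimate. If $\theta$ and $\phi$ solve~\eqref{e:ad} and~\eqref{e:transport} with $\theta_s=\phi_s$, then $w=\theta-\phi$ satisfies $\frac12\partial_t\norm w^2=-\kappa\norm{\nabla w}^2-\kappa\ip{\nabla\phi,\nabla w}$. Hence
\begin{equation}\label{e:basic}
\norm{\theta_t-\phi_t}^2\le\kappa\int_s^t\norm{\nabla\phi_{t'}}^2\,dt'.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
We use the realization given by Lemma~\ref{l:mix}, so (2) holds.

\emph{Step 1: regularity.} The case $\alpha>1$ follows from Lemma~\ref{l:stir}(1). For $\alpha\le1$, \eqref{e:H} and~\eqref{e:ell} give $\abs{\nabla H_j}\le Ca_j$ and $\abs{\nabla^2H_j}\le Ca_j/\ell_j$. Therefore $\norm{\nabla^\perp H_j}_{C^\alpha}\le Ca_j\ell_j^{-\alpha}\le C$. These fields have disjoint supports and the stirring field is uniformly Lipschitz, so (1) follows.

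\emph{Step 2: slow dissipation for $\alpha>1$.} Take $\theta_s=\sqrt2\sin(2\pi x_1)$. By~\eqref{e:basic}, $\norm{\theta_{s+t}}\ge1-2\pi\sqrt{\kappa t}\,e^{At}$. This exceeds $\frac12$ for $t\le c\abs{\log\kappa}$.

\emph{Step 3: slow dissipation for $0<\alpha\le1$.} For each $j$ fix a smooth mean-zero $\varphi_j$, supported in the interior of $Q_j(r_j)$, with $\norm{\varphi_j}=1$ and $\norm{\nabla\varphi_j}\le C/r_j$. On $Q_j(r_j)$ we have $u=\nabla^\perp H_j$ at all times, and
\[
\abs{H_j}\le\kappa_j\coloneqq2a_j^{(1+\alpha)/\alpha}.
\]
Given a small $\kappa$, choose $j$ with $\kappa_j\le\kappa<\kappa_{j-1}$. The ratios $\kappa_{j-1}/\kappa_j$ are bounded, so $a_j\ge c\kappa^{\alpha/(1+\alpha)}$ and $j\ge c\abs{\log\kappa}$. Proposition~\ref{p:lower} gives, for every $s$,
\[
\tdis^s\ge\frac{cr_j^2}\kappa=\frac{cj^2a_j^2}{16\kappa}\ge c'\,T_\alpha(\kappa).
\]

\emph{Step 4: slow dissipation for $\alpha=0$.} Take $\varphi_1,\varphi_2$ as in Step~3. We first choose the sequence $\mu_i$. Let $i=2m+j\ge2$ with $j\in\{1,2\}$, and let $\phi$ solve~\eqref{e:transport} on $[0,8m]$ with $\phi_{8m}=\varphi_j$. We claim that $\norm{\nabla\phi_t}\le M_i$ on this interval, where $M_i\ge1$ is independent of the realization and of $\mu_{i-1},\mu_i,\dots$.

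Only $\mu_1,\dots,\mu_{2m}$ are used before time $8m$, so for $j=2$ the claim follows from Gronwall's inequality. For $j=1$ we must exclude dependence on $\mu_{2m}$. This wavelength is used only by island~$2$, and only during $[8m-8,8m)$. In these eight steps $\phi$ is supported in $Q_1(8r_1\Gamma^8)=Q_1^*$, which does not meet the support of $H_2$. This proves the claim. We can therefore choose the $\mu_i$ recursively, before selecting the realization, so that $4i\mu_{i-1}M_i^2\le\frac1{64}$ for all $i\ge2$.

Given $\kappa<\mu_1$, choose $i=2m+j$ with $\mu_i\le\kappa<\mu_{i-1}$. For $t\ge8m$ we have $\abs{H_j}\le2a_j\mu_i\le\kappa$. If $s\ge8m$, Proposition~\ref{p:lower} gives $\tdis^s\ge c/\kappa$. If $s<8m$, take $\theta_s=\phi_s$. By~\eqref{e:basic}, $\norm{\theta_{8m}-\varphi_j}^2\le8m\kappa M_i^2\le\frac1{64}$. Since~\eqref{e:ad} is linear and contracts $L^2$, Proposition~\ref{p:lower} yields
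\[
\norm{\theta_{8m+t}}\ge\tfrac78-\sqrt{2\kappa t}\,\norm{\nabla\varphi_j},
\]
and again $\tdis^s\ge c/\kappa$.
\end{proof}

\begin{remark}
Taking two islands and $\ell_1=\ell_2=\kappa$ gives a family with $\abs u\le C$, $\abs{\nabla u}\le C/\kappa$ and $\tdis^s\ge c/\kappa$, which satisfies~\eqref{e:mix} uniformly in $\kappa$. This is~\cite[Theorem~1.1]{CIRS} with a time homogeneous mixing bound that is valid at all times.
\end{remark}

\section{Exponential mixing of $u$ (Lemmas \ref{l:stir} and \ref{l:mix})}\label{s:mixing}

We begin with a criterion for decay of correlations in mean square, whose drift condition involves only one particle. We then build the stirring field, verify the drift condition, and select a realization.

\subsection{A Harris type criterion}

\begin{lemma}\label{l:harris}
There is an absolute constant $\eta\in(0,\frac14]$, and for every $K\ge1$ a number $\epsilon(K)>0$, such that the following holds. Let $\Phi_0,\Phi_1,\dots$ be independent random volume preserving bijections of $\T^d$. Suppose there are sets $G_n$ and functions $V_n\ge1$ such that
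\begin{gather}
\label{e:gap}\norm{P_{\Phi_n}(\Theta_{G_n}\otimes\Id)}_{L^2\to L^2}\le\epsilon(K),\\
\label{e:drift}\int V_n\le2,\qquad\E V_{n+1}(\Phi_nx)\le\begin{cases}\eta V_n(x)&\text{for a.e. }x\notin G_n,\\KV_n(x)&\text{for a.e. }x\in G_n.\end{cases}
\end{gather}
Then for all $m\le n$ and all bounded real $f,g$ with $\int f=0$,
\[
\E\ip{f,g\circ\Phi_{n-1}\circ\dots\circ\Phi_m}^2\le2^{1-(n-m)}\norm f_{L^\infty}^2\norm g_{L^\infty}^2.
\]
\end{lemma}

\begin{proof}
Let $w_n=V_n^{1/8}$ and $W_n=w_n\otimes w_n$. We will show that
\begin{equation}\label{e:contract}
\norm{W_{n+1}P_{\Phi_n}F}\le\tfrac12\norm{W_nF}\qquad\text{whenever }\iint F=0.
\end{equation}
This suffices. Indeed, the expectation in the lemma equals $\ip{P_{\Phi_{n-1}}\cdots P_{\Phi_m}(f\otimes f),g\otimes g}$, each operator preserves the mean, and $\norm{W_m}\le2$.

We drop the index $n$, and use primes for the index $n+1$. Jensen's inequality and a change of variables give, for $p=1,2$,
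\[
\norm{(W')^pPF}^2\le\iint\E\bigl[W'(\Phi x,\Phi y)^{2p}\bigr]\abs{F(x,y)}^2\,dx\,dy.
\]
By Cauchy--Schwarz and~\eqref{e:drift}, $\E W'(\Phi x,\Phi y)^4\le KW(x,y)^4$. If $x,y\notin G$, then $K$ can be replaced by $\eta$. Hence
\begin{equation}\label{e:weighted}
\norm{(W')^2PF}\le K^{1/2}\norm{W^2F},\qquad\norm{W'P(\one_{G^c\times G^c}F)}\le\eta^{1/4}\norm{WF}.
\end{equation}
Condition~\eqref{e:drift} also forces $V\ge1/\eta$ on $G^c$, so $\abs{G^c}\le2\eta\le\frac12$.

Write $E=\Id-\Theta_G=\Pi+\one_{G^c}$, where $\Pi f=\one_G\abs G^{-1}\int_Gf$. Then $\norm{w^2Ef}\le C\norm{w^2f}$. Consider
\[
\mathcal R=P(\Id-E\otimes E)=P(\Theta_G\otimes\Id)+P(\Id\otimes\Theta_G)(E\otimes\Id).
\]
Since $P$ commutes with exchanging the variables, \eqref{e:gap} gives $\norm{\mathcal RF}\le2\epsilon\norm F$. By~\eqref{e:weighted}, $\norm{(W')^2\mathcal RF}\le CK^{1/2}\norm{W^2F}$. The Stein--Weiss interpolation theorem~\cite{SW} says that when the weights in two weighted $L^2$ bounds are replaced by their geometric means, the bound holds with the geometric mean of the constants. Thus
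\[
\norm{W'\mathcal RF}\le CK^{1/4}\epsilon^{1/2}\norm{WF}.
\]

It remains to bound the four terms of $P(E\otimes E)F$. One of them appears in~\eqref{e:weighted}. Next, $\abs{(\Pi\otimes\one_{G^c})F}\le2(1\otimes h)$, where $h(y)=\one_{G^c}(y)\int\abs{F(x,y)}\,dx$. Since $P(1\otimes h)=1\otimes\E(h\circ\Phi^{-1})$, Jensen's inequality and~\eqref{e:drift} give
\[
\norm{W'P(\Pi\otimes\one_{G^c})F}\le2\norm{w'}\,\eta^{1/8}\norm{wh}\le C\eta^{1/8}\norm{WF}.
\]
The term with the variables exchanged obeys the same bound. Finally, $F$ has mean zero, so
\[
\abs{(\Pi\otimes\Pi)F}\le4\Bigl|\iint_{(G\times G)^c}F\Bigr|\le C\eta^{1/2}\norm F.
\]
As $P$ contracts $L^\infty$, this term contributes at most $C\eta^{1/2}\norm{WF}$. Altogether,
\[
\norm{W'PF}\le C\bigl(\eta^{1/8}+K^{1/4}\epsilon^{1/2}\bigr)\norm{WF}
\]
with $C$ absolute. Choosing $\eta$ and then $\epsilon$ proves~\eqref{e:contract}.
\end{proof}

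\subsection{The stirring field (Lemma \ref{l:stir})}
Constants in this subsection depend only on $d$. For a set $S$ and a random map $\psi$, write
\begin{gather*}
\var(f,S)=\inf_{m\in\R}\int_S\abs{f-m}^2=\frac1{2\abs S}\int_S\int_S\abs{f(z)-f(z')}^2\,dz\,dz',\\
\mathcal E_\psi(F)=\E\iint\abs{F(\psi x,\psi y)-F(x,y)}^2\,dx\,dy.
\end{gather*}
For a ball $B$, let $RB$ be the concentric ball with $R$ times the radius. We first stir one ball.

\begin{lemma}\label{l:local}
There is $R=R(d)\ge1$ such that the following holds for every ball $B\subset\T^d$ of radius at most $1/(4R)$. There is a random smooth divergence-free field, supported in a deterministic compact subset of $(0,1)\times RB$, whose time one map $\psi$ satisfies
\begin{equation}\label{e:local}
\int_{\T^d}\var(F(\cdot,y),B)\,dy\le C\mathcal E_\psi(F)\qquad\text{for all }F\in L^2.
\end{equation}
The spatial $C^1$ norm of the field is at most $C$, and each of its derivatives has a deterministic bound. The map $\psi$ has the same law as $\psi^{-1}$, and is the identity with probability at least $\frac15$.
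\end{lemma}

\begin{proof}
Both~\eqref{e:local} and the Lipschitz constant of a velocity field are invariant under dilations. So we use coordinates in which $B$ is the unit ball. Let
\[
g(x)=Lx+\xi,\qquad L=O_1\diag(\lambda,\lambda^{-1},1,\dots,1)O_2,
\]
where $O_1,O_2\in SO(d)$, $\lambda\in[\frac18,8]$ and $\xi\in10B$ are independent and uniformly distributed.

Fix $h\ne0$. With probability at least $c$, the direction of $O_2h$ is so close to $e_1$ that the range of the uniformly Lipschitz function $\lambda\mapsto\abs{Lh}/\abs h$ contains $[\frac14,4]$. The law of $Lh$ is also rotation invariant. Given $L$ and $x\in B$, the point $g(x)$ is uniform on a ball of radius $10$ that contains $B$. Therefore, for $x\in B$,
\begin{equation}\label{e:minor}
\operatorname{Law}(g(x),Lh)\ge c\abs h^{-d}\,dx'\,dh'\quad\text{on }\bigl\{x'\in B,\ \tfrac14\abs h\le\abs{h'}\le4\abs h\bigr\}.
\end{equation}

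The map $g$ is a composition of four time one maps of affine divergence-free fields with bounded coefficients. Each such field is the divergence of a polynomial skew-symmetric matrix. Cut these matrices off far from the origin, and run the four fields in turn with smooth time profiles. This gives a field supported in a fixed ball $R_0B$, whose time one map $\psi_0$ agrees with $g$ on $3B$.

For $k\ge0$ let $S_k=\{(x,x+h):x\in B,\ 2^{-k}<\abs h\le2^{1-k}\}$. These sets lie in $3B\times3B$, cover almost all of $B\times B$, and satisfy $\abs{S_k}=2^{-kd}\abs{S_0}$. Put $s_k^2=\var(F,S_k\cup S_{k+1})$. By~\eqref{e:minor}, $\sum_ks_k^2\le C\mathcal E_{\psi_0}(F)$. The means $m_k$ of $F$ over $S_k$ satisfy $\abs{m_{k+1}-m_k}\le2s_k\abs{S_{k+1}}^{-1/2}$, and so
\[
\norm{F-m_0}_{L^2(S_k)}\le s_k+2\sum_{i<k}2^{-(k-i-1)d/2}s_i.
\]
Young's convolution inequality now gives
\begin{equation}\label{e:BB}
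\var(F,B\times B)\le C\mathcal E_{\psi_0}(F).
\end{equation}

Let $\psi_1(x)=R_0\psi_0(x/R_0)$ and $R=R_0^2$. By the rescaled form of~\eqref{e:BB}, the part of the integral in~\eqref{e:local} with $y\in R_0B$ is at most $C\mathcal E_{\psi_1}(F)$. If $y\notin R_0B$ then $\psi_0y=y$, while for $x\in B$ the law of $\psi_0x$ dominates $c\,dx'$ on $B$. So the rest of the integral is at most $C\mathcal E_{\psi_0}(F)$. We let $\psi$ be one of $\psi_0^{\pm1}$, $\psi_1^{\pm1}$ and the identity, each with probability $\frac15$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:stir}]
\emph{Step 1: a Whitney covering.} The function $\delta$ is $\sqrt d$-Lipschitz and at most $d$. Let $c_0=1/(4Rd)$. Choose a maximal family of disjoint balls $B(x_i,c_0\delta(x_i)/8)$ with $\delta(x_i)>0$, and put $B_i=B(x_i,c_0\delta(x_i))$. By maximality,
\begin{equation}\label{e:cover}
\text{every ball $B(x,c_0\delta(x)/4)$ with $\delta(x)>0$ lies in some $B_i$.}
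\end{equation}
On $RB_i$ we have $\abs{\delta-\delta(x_i)}\le\delta(x_i)/4$. Hence $RB_i\subset\{\delta>0\}$, and by comparing volumes each $RB_i$ meets at most $C$ others. Color the indices with at most $C$ colors so that balls $RB_i$ of the same color are disjoint. Call $i$ \emph{active} if $B_i$ meets $G=\{\delta>\sigma\}$. For $\sigma>0$ there are finitely many active indices.

\emph{Step 2: a Poincar\'e inequality.} We claim that
\begin{equation}\label{e:poincare}
\var(f,G)\le C\mathcal S,\qquad\text{where }\mathcal S=\sum_{i\text{ active}}\var(f,B_i).
\end{equation}
Take $x_d\in[-\frac12,\frac12]$, and let $G'=\{\abs{x_d}\ge\frac14\}$. On this connected slab $\delta\ge\frac18$, so $G'\subseteq G$. Divide $G'$ into a fixed grid of boxes so small that, by~\eqref{e:cover}, any two adjacent boxes lie in a common active ball. Comparing means along chains of boxes gives $\var(f,G')\le C\mathcal S$. After subtracting a constant we may assume $\norm f_{L^2(G')}^2\le C\mathcal S$.

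On $G\setminus G'$ define $\Xi(x)=x+\frac{c_0}5\delta(x)\sgn(x_d)e_d$. Because the $z_j$ lie in $\{x_d=0\}$, the function $\delta(x)-\abs{x_d}$ does not depend on $x_d$. So, off a null set, $\Xi$ is an injective map into $G$ with Jacobian $1+c_0/5$. By~\eqref{e:cover}, $x$ and $\Xi(x)$ lie in a common active ball. Subtracting the mean of $f$ over that ball gives $\norm{f-f\circ\Xi}_{L^2(G\setminus G')}^2\le4\mathcal S$. Thus
\[
\norm f_{L^2(G)}\le\norm f_{L^2(G')}+2\mathcal S^{1/2}+(1+c_0/5)^{-1/2}\norm f_{L^2(G)},
\]
and absorbing the last term proves~\eqref{e:poincare}.

\emph{Step 3: the field.} Let $\psi^{(i)}$ be independent maps given by Lemma~\ref{l:local} for the balls $B_i$. Define a random move $\psi$ as follows. With probability $\frac12$ do nothing. Otherwise pick a color uniformly, and apply $\psi^{(i)}$ for all active $i$ of that color. By symmetry and laziness, $P_\psi$ is self-adjoint and $0\le P_\psi\le\Id$.

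For a given pair $(x,y)$, at most two balls $RB_i$ of each color contain $x$ or $y$. Each of the corresponding maps is the identity with probability at least $\frac15$. Therefore
\[
\sum_{i\text{ active}}\mathcal E_{\psi^{(i)}}(F)\le C\mathcal E_\psi(F)=2C\ip{F,(\Id-P_\psi)F}.
\]
Apply~\eqref{e:poincare} to $F(\cdot,y)$, integrate in $y$, and use~\eqref{e:local}. We obtain
\[
\norm{(\Theta_G\otimes\Id)F}^2\le C\ip{F,(\Id-P_\psi)F}.
\]
Replace $F$ by $P_\psi^kF$. Since $t^{2k}(1-t)\le1/k$ on $[0,1]$, the spectral theorem shows that $(\Theta_G\otimes\Id)P_\psi^k$, and hence its adjoint, has norm at most $C/\sqrt k$.

Choose $k=k(d,\epsilon)$ so that this is at most $\epsilon$, and let $v^\sigma$ perform $k$ independent moves in unit time. Then (2) holds, and (1) holds with $A=Ck$ because the fields in one move have disjoint supports. We use the same random choices for all $\sigma$. Then $\abs{\{\Psi^\sigma\ne\Psi^0\}}\le k\sum_{i\text{ inactive}}\abs{RB_i}$. This proves (3), since $\sum_i\abs{RB_i}<\infty$ and each index is active for small $\sigma$.
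\end{proof}

\subsection{Verifying the drift condition}
Let $\alpha\le1$. From now on $\eta$ is the constant in Lemma~\ref{l:harris}, and we set $K=\eta^{-9}$ and $\epsilon=\epsilon(K)$. This fixes $A$ and $\Gamma$, independently of $\rho$.

Let $\Phi_n$ be the flow map over step $n$ of the field~\eqref{e:u} with $v_n^0$ in place of $v_n^{\sigma_n}$. Let $I_n=\bigcup_jQ_j(b_j(n))$, so that $G_n=\{\delta_n>0\}$ is the complement of $I_n$ up to at most one point. We have $\Phi_n=S_n\circ\Psi_n^0$, where $S_n$ is the deterministic map generated by the shears. The map $S_n$ preserves each $Q_j(b_j(n))$ and is the identity off $I_n$, while $\Psi_n^0$ is the identity on $I_n$. Since $P_{\Phi_n}=P_{S_n}P_{\Psi_n^0}$, condition~\eqref{e:gap} holds.

\begin{lemma}\label{l:drift}
If $\rho$ is sufficiently small, there are functions $V_n\ge1$ satisfying~\eqref{e:drift}.
\end{lemma}

\begin{proof}
Say that a particle is \emph{trapped} in step $n$ if it lies in $I_n$ at time $n$. A trapped particle moves deterministically. For $x\in I_n$, let $\tau_n(x)\ge1$ be the number of consecutive steps $n,n+1,\dots$ in which the particle at $x$ at time $n$ is trapped.

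We claim that $\tau_n\le8j$ on $Q_j(b_j(n))$. Otherwise some particle is trapped in island $j$ in all steps from $4jk$ to $4j(k+1)$, for some $k$. It then lies in $Q_j(r_j)$ at the three times $4jk$, $4jk+2j$ and $4jk+4j$. By~\eqref{e:H} and~\eqref{e:ell}, its coordinate $x_2$ stays constant, and its two displacements between these times have lengths $4r_j\abs{\cos(x_2/\ell_j)}$ and $4r_j\abs{\sin(x_2/\ell_j)}$. One of these exceeds the diameter $2r_j$ of $Q_j(r_j)$, which is a contradiction.

For $n=2jq+p$ with $0\le p<2j$, let $f_j(n)=(j-p)_+$ be the number of steps that remain in the current rest of island $j$. For $x\notin I_n$ define
\begin{equation}\label{e:tau}
\tau_n(x)=\max_j\Bigl(8j-8f_j(n)-\log_\Gamma^+\frac{\abs{x-z_j}_1}{8r_j}\Bigr)_+.
\end{equation}
The $j$-th term vanishes outside $Q_j^*$. Writing $x'=\Phi_nx$, we claim that for every outcome of the stirring,
\begin{equation}\label{e:taudrift}
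\tau_{n+1}(x')=\tau_n(x)-1\ \text{ if }x\in I_n,\qquad\tau_{n+1}(x')\le\tau_n(x)+9\ \text{ if }x\notin I_n.
\end{equation}

\emph{Case 1: $x\in I_n$ and $x'\in I_{n+1}$.} This is the definition of $\tau_n$.

\emph{Case 2: $x\in Q_j(b_j(n))$ and $x'\notin I_{n+1}$.} Here $\tau_n(x)=1$. As $x'\in Q_j(b_j(n))$, the radius $b_j$ has just decreased, so $f_j(n+1)=j$. The $j$-th term of $\tau_{n+1}(x')$ therefore vanishes. The other terms vanish because $x'\in Q_j^*$.

\emph{Case 3: $x\notin I_n$ and $x'\notin I_{n+1}$.} The map $\Psi_n^0$ fixes $z_j$, so $\abs{x'-z_j}_1\ge\abs{x-z_j}_1/\Gamma$. Also $f_j(n+1)\ge f_j(n)-1$. Each term in~\eqref{e:tau} thus grows by at most $9$.

\emph{Case 4: $x\notin I_n$ and $x'\in Q_j(b_j(n+1))$.} As $x'\notin I_n$, the radius $b_j$ has just increased, so $f_j(n)=1$. Also $\abs{x-z_j}_1\le8r_j\Gamma$. Hence $\tau_n(x)\ge8j-9$, while $\tau_{n+1}(x')\le8j$.

This proves~\eqref{e:taudrift}, so $V_n=\eta^{-\tau_n}$ satisfies the second part of~\eqref{e:drift}. Finally,
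\[
\int V_n\le1+\sum_j\eta^{-8j}\abs{Q_j^*}\le1+\sum_j\eta^{-8j}\bigl(16\rho^j\Gamma^{8j}\bigr)^d\le2
\]
when $\rho$ is small.
\end{proof}

\subsection{Selecting a time homogeneous realization}
We use the Lov\'asz local lemma in the following form~\cite[Lemma~5.1.1]{AS}. Suppose finitely many events $E_J$ are indexed by the vertices of a graph, and each is independent of the family of events at non-adjacent vertices. If there are $x_J\in[0,1)$ with $\P(E_J)\le x_J\prod_{J'\sim J}(1-x_{J'})$, then with positive probability none of the events occurs.

\begin{lemma}\label{l:select}
Let $u$ be a random smooth divergence-free field with $\abs u\le C_0$. Suppose its restrictions to the intervals $[n,n+1]$ are independent, and that on each interval each derivative has a deterministic bound. Suppose also that for all integers $m\le n$ and all bounded real $f,g$ with $\int f=0$,
\begin{equation}\label{e:annealed}
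\E\ip{\sol_{m,n}f,g}^2\le C_0e^{-(n-m)/C_0}\norm f_{L^\infty}^2\norm g_{L^\infty}^2.
\end{equation}
Then some realization of $u$ satisfies~\eqref{e:mix}, with $D$ and $\gamma$ depending only on $C_0$ and $d$.
\end{lemma}

\begin{proof}
Conditioning on the incomplete steps at the two ends extends~\eqref{e:annealed} to real times $s\le t$, with a larger prefactor. Let $Z(s,t)\le1$ be the norm of $\sol_{s,t}\colon H^1\to H^{-1}$ on mean-zero functions. Split both test functions at frequency $N$, and bound the low frequency block by its Hilbert--Schmidt norm in the real Fourier basis. This gives
\[
\E Z(s,t)\le CN^{-1}+CN^de^{-(t-s)/(2C_0)}.
\]
Optimizing in $N$ gives $\E Z(s,t)\le Ce^{-4\gamma(t-s)}$ for some $\gamma\in(0,1]$.

The derivatives of $\ip{\sol_{s,t}f,g}$ in $s$ and $t$ are $\ip{\sol_{s,t}(u_s\cdot\nabla f),g}$ and $\ip{\sol_{s,t}f,u_t\cdot\nabla g}$. So $Z$ is $C_0$-Lipschitz in each variable. For an interval $J=[m,n]$ with integer endpoints and length $\abs J\ge2$, let $Z_J$ be the maximum of $Z$ on the square $[m,m+1]\times[n-1,n]$. By the Lipschitz bound, $Z_J^3$ is at most $C$ times the integral of $Z$ over this square. Markov's inequality then shows that
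\[
E_J=\{Z_J>e^{-\gamma\abs J}\}\qquad\text{satisfies}\qquad\P(E_J)\le Ce^{-\gamma\abs J}.
\]

Consider only intervals with $\abs J\ge n_0$, and call two of them adjacent if they intersect. The event $E_J$ depends only on the restriction of $u$ to $J$. Put $x_J=e^{-\gamma\abs J/2}$. If $n_0$ is large, then
\[
x_J\prod_{J'\sim J}(1-x_{J'})\ge x_J\exp\Bigl(-2\sum_{k\ge n_0}(\abs J+k+1)e^{-\gamma k/2}\Bigr)\ge e^{-3\gamma\abs J/4}\ge\P(E_J).
\]
By the local lemma, any finite collection of these events is avoided by some realization. The set of realizations is compact in $C^\infty_{\mathrm{loc}}$ and each $E_J$ is open, so one realization avoids all of them. It satisfies~\eqref{e:mix} with $D=e^{\gamma n_0}$.
\end{proof}

\subsection{Completing the proof (Lemma \ref{l:mix})}
\begin{proof}[Proof of Lemma~\ref{l:mix}]
By Lemma~\ref{l:select} it suffices to prove~\eqref{e:annealed}. For $\alpha>1$ this follows from Lemma~\ref{l:harris} with $G_n=\T^d$ and $V_n=1$.

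Let $\alpha\le1$, let $k=\lceil(m+n)/2\rceil$, and set $\tilde f=\sol_{m,k}f$. The flow map of $u$ from time $k$ to time $n$ agrees with $\Phi_{n-1}\circ\dots\circ\Phi_k$ outside a set of measure at most $\sum_{i\ge k}2^{-i}$. Hence
\[
\abs{\ip{\sol_{m,n}f,g}}\le\abs{\ip{\tilde f,g\circ\Phi_{n-1}\circ\dots\circ\Phi_k}}+2^{2-k}\norm f_{L^\infty}\norm g_{L^\infty}.
\]
The function $\tilde f$ is a rearrangement of $f$ and is independent of $\Phi_k,\Phi_{k+1},\dots$. So Lemmas~\ref{l:harris} and~\ref{l:drift} apply to the first term after conditioning on $\tilde f$. Both $k$ and $n-k$ are at least $(n-m-1)/2$, and~\eqref{e:annealed} follows. None of the constants depends on the wavelengths.
\end{proof}

\section{Lower bounds on the dissipation time (Proposition \ref{p:lower})}\label{s:lower}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Since $\varphi$ is supported in $U$, integration by parts gives
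\[
\partial_t\ip{\theta,\varphi}=-\kappa\ip{\nabla\theta,\nabla\varphi}+\int_UH\,(\partial_2\varphi\,\partial_1\theta-\partial_1\varphi\,\partial_2\theta)\,dx\ge-2\kappa\norm{\nabla\theta}\norm{\nabla\varphi}.
\]
The energy identity $\partial_t\norm\theta^2=-2\kappa\norm{\nabla\theta}^2$ and Cauchy--Schwarz give $\int_s^{s+t}\norm{\nabla\theta}\le\sqrt{t/(2\kappa)}$. Therefore $\norm{\theta_{s+t}}\ge\ip{\theta_{s+t},\varphi}\ge1-\sqrt{2\kappa t}\,\norm{\nabla\varphi}$.
\end{proof}

\section{The dissipation time of mixing flows (Theorem \ref{t:upper})}\label{s:upper}

In Lagrangian coordinates~\eqref{e:ad} becomes a diffusion equation with no drift; see for instance~\cite{Thiffeault}. Under~\eqref{e:modulus}, and up to time $t_\kappa$, its diffusion matrix varies by only a bounded factor across balls much larger than the diffusion length. We can therefore localize and use the Fourier transform. Each mode is then estimated on its own diffusive time scale, so the length of the time interval does not enter the main term. The next lemma does this for one mode.

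\begin{lemma}\label{l:ode}
Let $\mu\ge0$ be continuous on $[0,T]$, and let $y\colon[0,T]\to\mathbb C$ be absolutely continuous with $y'=\sqrt\mu\,p+q$. Then
\[
\abs{y(T)-y(0)}\le2\bigl(\norm{\sqrt\mu\,y}_{L^2(0,T)}+\norm p_{L^2(0,T)}+\norm q_{L^1(0,T)}\bigr).
\]
\end{lemma}

\begin{proof}
On any interval where $\int\mu\le1$, the oscillation of $y$ is at most $\norm p_{L^2}+\norm q_{L^1}$. This settles the case $\int_0^T\mu\le1$. Otherwise each endpoint of $[0,T]$ lies in an interval where $\int\mu=1$. Such an interval contains a point at which $\abs y\le\norm{\sqrt\mu\,y}_{L^2}$. So each of $\abs{y(0)}$ and $\abs{y(T)}$ is at most the quantity in parentheses.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:close}]
We may take $s=0$ and, by density, $\theta_0$ smooth. Denote the final time by $T\le t_\kappa$. Let $X_t$ be the flow of $u$, let $J_t=DX_t$, and set $\ell=\kappa^{1/4}$. Since $\omega(r)\ge r$, we have $\abs{J_t^{\pm1}}\le e^{At}\le\kappa^{-1/18}$ for $t\le T$.

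\emph{Step 1: bounded distortion.} Let $\abs{x-y}\le\ell$. Then $\abs{X_t(x)-X_t(y)}\le e^{At}\ell\le\kappa^{1/6}$. Gronwall's inequality for $\partial_tJ=\nabla u(X)J$ gives $\abs{J_t(x)-J_t(y)}\le te^{At}\omega(\kappa^{1/6})$. Using $t\le e^{At}$ and the definition of $t_\kappa$, we get
\begin{equation}\label{e:distortion}
\abs{J_t(x)J_t(y)^{-1}}\le1+e^{3At}\omega(\kappa^{1/6})\le2.
\end{equation}

\emph{Step 2: localization.} Set $g_t=\theta_t\circ X_t$ and $Y_t=(\nabla\theta_t)\circ X_t$. Because $X_t$ preserves volume,
\[
\nabla g=J^{\mathsf T}Y,\qquad\partial_tg=\kappa(\Delta\theta)\circ X=\kappa\nabla\cdot(J^{-1}Y)
\]
in the weak sense. Moreover,
\[
\norm{g_T-g_0}=\norm{\theta_T-\sol_{0,T}\theta_0},\qquad2\kappa\int_0^T\norm{Y_t}^2\,dt=\norm{\theta_0}^2-\norm{\theta_T}^2\eqqcolon\mathcal D.
\]
Choose smooth functions $\chi_i$, supported in balls $B(x_i,\ell)$, with $\sum\chi_i^2=1$ and $\sum\abs{\nabla\chi_i}^2\le C_d\ell^{-2}$. Then $f_i=\chi_ig$ satisfies
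\[
\partial_tf_i=\kappa\nabla\cdot F_i+\kappa h_i,\qquad\text{where }F_i=\chi_iJ^{-1}Y,\quad h_i=-\nabla\chi_i\cdot J^{-1}Y.
\]

\emph{Step 3: Fourier modes.} Let $B_i(t)=J_t(x_i)$, which does not depend on $x$. For $k\in\mathbb Z^d$ we have $k\cdot\hat F_i=(B_i^{-\mathsf T}k)\cdot(B_i\hat F_i)$. So Lemma~\ref{l:ode} applies to $y=\hat f_i(t,k)$ with
\[
\mu=4\pi^2\kappa\abs{B_i^{-\mathsf T}k}^2,\qquad\abs p\le\sqrt\kappa\,\abs{B_i\hat F_i},\qquad q=\kappa\hat h_i.
\]
Squaring and summing over $k$ gives
\[
\norm{f_i(T)-f_i(0)}^2\le12\kappa\int_0^T\Bigl(\norm{B_i^{-\mathsf T}\nabla f_i}^2+\norm{B_iF_i}^2+\kappa T\norm{h_i}^2\Bigr)dt.
\]
By~\eqref{e:distortion} we have the pointwise bounds
\begin{gather*}
\abs{B_i^{-\mathsf T}\nabla f_i}^2\le8\chi_i^2\abs Y^2+2e^{2AT}\abs{\nabla\chi_i}^2g^2,\\
\abs{B_iF_i}^2\le4\chi_i^2\abs Y^2,\qquad\abs{h_i}^2\le e^{2AT}\abs{\nabla\chi_i}^2\abs Y^2.
\end{gather*}
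Summing over $i$, and using $\norm{g_t}\le\norm{\theta_0}$ and $\mathcal D\le\norm{\theta_0}^2$, we find
\[
\norm{g_T-g_0}^2\le72\mathcal D+C_d\,\kappa\ell^{-2}Te^{2AT}\norm{\theta_0}^2.
\]
Since $\kappa\ell^{-2}Te^{2AT}\le\kappa^{1/2}e^{3AT}\le\kappa^{1/3}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:modulus}]
Let $\theta_s$ have mean zero and norm $1$. Set
\[
\tau=2+\frac{2\abs{\log\kappa}}\gamma,\qquad\mathcal D=1-\norm{\theta_{s+\tau}}^2,\qquad N=\lceil\tau/t_\kappa\rceil.
\]
By the energy identity there are times $t_0\in[s,s+1]$ and $t_1\in[s+\tau-1,s+\tau]$ at which $\norm{\nabla\theta}^2\le1/\kappa$. By~\eqref{e:mix}, $\abs{\ip{\theta_{t_1},\sol_{t_0,t_1}\theta_{t_0}}}\le D\kappa$. Hence
\[
\norm{\theta_{t_1}-\sol_{t_0,t_1}\theta_{t_0}}^2\ge2(1-\mathcal D)-2D\kappa.
\]
Now divide $[t_0,t_1]$ into $N$ equal intervals and apply Proposition~\ref{p:close} on each. The transport operators are isometries, so the triangle and Cauchy--Schwarz inequalities give
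\[
\norm{\theta_{t_1}-\sol_{t_0,t_1}\theta_{t_0}}\le9\sqrt{N\mathcal D}+C_dN\kappa^{1/6}.
\]
Since $N\kappa^{1/6}\to0$, for small $\kappa$ we must have $\mathcal D\ge\frac14$ or $9\sqrt{N\mathcal D}\ge1$. In both cases $\mathcal D\ge1/(81N)$.

This holds for all $s$ and all mean-zero data, so iterating gives $\tdis\le CN\tau$. Finally $t_\kappa\le\abs{\log\kappa}/18\le\tau$, so $N\le2\tau/t_\kappa$, and the stated bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
The case $\alpha=0$ follows from the energy identity and the Poincar\'e inequality, and the case $\alpha>1$ from Corollary~\ref{c:modulus}. For $0<\alpha\le1$ we use a commutator estimate of the kind introduced in~\cite{DL}.

Let $\ell=\kappa^{1/(1+\alpha)}$, so that $\kappa/\ell=\ell^\alpha$. Let $m_\ell$ be a standard mollifier supported in $B(0,\ell)$, and set $\bar\theta=m_\ell*\theta$. Then
\[
(\partial_t+u\cdot\nabla)\bar\theta(x)=\kappa\Delta\bar\theta(x)+\int m_\ell(h)\bigl(u(x)-u(x-h)\bigr)\cdot\nabla\theta(x-h)\,dh,
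\]
and therefore
\begin{equation}\label{e:commutator}
\norm{(\partial_t+u\cdot\nabla)\bar\theta}\le C\ell^\alpha\norm{\nabla\theta}.
\end{equation}

Let $\theta_s$ have mean zero and norm $1$, and set
\[
\tau=1+\frac{3\abs{\log\kappa}}\gamma,\qquad\mathcal D=1-\norm{\theta_{s+\tau}}^2,\qquad\mathcal X=\ell^\alpha\sqrt{\tau\mathcal D/\kappa}.
\]
Suppose $\mathcal D\le\frac14$. Choose $t_0\in[s,s+1]$ with $\norm{\nabla\theta_{t_0}}^2\le\mathcal D/\kappa$. Let $\phi$ be a solution of~\eqref{e:transport} with $\phi_{t_0}=\theta_{t_0}$ that satisfies~\eqref{e:mix}. Since $\norm{\theta_{t_0}-\bar\theta_{t_0}}\le\ell\norm{\nabla\theta_{t_0}}\le\mathcal X$, for small $\kappa$ we have
\[
\ip{\phi_{t_0},\bar\theta_{t_0}}\ge\tfrac34-\mathcal X,\qquad\abs{\ip{\phi_{s+\tau},\bar\theta_{s+\tau}}}\le CD\kappa^3\kappa^{-1/2}\ell^{-1}\le\tfrac14.
\]
The function $\bar\theta$ is smooth in space and Lipschitz in time, so it is an admissible test function for~\eqref{e:transport}. By~\eqref{e:commutator}, the two inner products differ by at most $C\ell^\alpha\int_s^{s+\tau}\norm{\nabla\theta}\le C\mathcal X$. Thus $\mathcal X\ge c$, which means
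\[
\mathcal D\ge c\,\kappa^{\frac{1-\alpha}{1+\alpha}}/\tau.
\]
After decreasing $c$, this also holds when $\mathcal D>\frac14$. Iterating gives $\tdis\le C\tau^2\kappa^{-\frac{1-\alpha}{1+\alpha}}$.
\end{proof}

\section{Failure of uniform in diffusivity mixing (Theorem \ref{t:unstable})}\label{s:unstable}

We replace the island by an ellipse which is repeatedly stretched and turned. Whenever it is thinnest, we translate it by a few times its width. Without noise this expels every particle. Noise of size comparable to the width undoes each translation with probability bounded below.

\subsection{Construction}
Let $d=2$. We choose $\lambda\ge100$ large and then $r>0$ small, and use the coordinate $y=x/r$ near the origin. Let $I=\{\abs y_1\le1\}$ and $Z=\{\abs y_1\le2\}$. Let $\Psi_n$ be independent copies of the map from Lemma~\ref{l:stir} with $\delta(x)=\abs x_1-r$, $\sigma=r$ and $\epsilon=\epsilon(2)$. Then $\Psi_n$ is the identity on $I$, and $G=Z^c$.

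Group the steps into consecutive \emph{phases}, and the phases into \emph{epochs}. Epoch $i\ge1$ consists of one phase of length $L_i/2$ followed by $i$ phases of length $L_i$. Here $L_1=2$, and the even integers $L_i\ge2L_{i-1}$ grow so fast that epoch $i$ starts at a time $o(L_i)$. In particular, the phase lengths are nondecreasing.

Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on $[-\frac14,\frac14]$ and to $1$ outside $(-\frac12,\frac12)$. Let $S_n$ be the map
\begin{equation}\label{e:stretch}
y\mapsto\bigl(\lambda(y_1+\xi_n\chi(y_2)),\,y_2/\lambda\bigr),\qquad\xi_n\text{ uniform on }[0,\tfrac14].
\end{equation}
If $n$ is the last step of a phase of length $L$, we follow this by the \emph{turn}
\begin{equation}\label{e:turn}
y\mapsto(y_2+h_n,\,-y_1),\qquad h_n\text{ uniform on }[5\lambda^{-L},6\lambda^{-L}].
\end{equation}
All random choices are independent.

These formulas compose a shear, a hyperbolic map, a rigid rotation and a translation. We generate them in turn by the corresponding autonomous fields with smooth nonnegative time profiles, and cut off the stream functions far from the origin. For small $r$ this realizes $S_n$ on $\T^2$, with the formulas valid on $\{\abs y\le10\lambda\}$. This ball contains the preimage of $Z$ under the formulas, so no point outside it is mapped into $Z$.

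In step $n$, the field $u$ performs $\Psi_n$ and then $S_n$. All its derivatives are bounded uniformly in time. The maps $\Phi_n=S_n\circ\Psi_n$ satisfy~\eqref{e:gap} with $K=2$.

\subsection{Exponential mixing}
Let $N_n(y)$ be the largest $k\ge0$ such that the $k$ points $S_ny,\ S_{n+1}S_ny,\ \dots,\ S_{n+k-1}\cdots S_ny$ all lie in $Z$.

\begin{lemma}\label{l:escape}
Each $N_n$ is bounded by a constant that depends only on the lengths of the current and next phases. There is an absolute constant $C$ such that $\P(N_n(y)\ge k)\le C\lambda^{-k/6}$ for all $n\ge0$, $k\ge1$ and $y\notin I$.
\end{lemma}

\begin{proof}
Write $N=N_n(y)$. Let the current phase have length $L$, with $m\ge1$ steps remaining, and let the next phase have length $L'$. For a point to land in $Z$, the first coordinate produced by~\eqref{e:stretch} must lie in $[-2,2]$, whether or not a turn follows.

Let $(a,b)$ be the position given by the formulas after $m$ steps. If $N\ge m$ then $\abs b\le2$. If $N\ge m+L'$, the third phase starts with first coordinate at least $\lambda^{-L'}b+5\lambda^{-L'}\ge3\lambda^{-L'}$. Since $\xi\chi\ge0$, each further step multiplies this by at least $\lambda$. The third phase has at least $L'$ steps, so $N<m+2L'$. This proves the first assertion.

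Now let $y\notin I$. If $N\ge1$ is possible, then $\abs{y_1}\le\frac14+\frac2\lambda<\frac12$. So $\abs{y_2}>\frac12$ and $\chi(y_2)=1$. For $k\le m$, the first coordinate produced by~\eqref{e:stretch} in the $k$-th step is $\lambda^k\xi_n$ plus a quantity independent of $\xi_n$. Thus
\begin{equation}\label{e:first}
\P(N\ge k)\le16\lambda^{-k}\qquad\text{for }1\le k\le m.
\end{equation}

Next let $1\le k'\le L'$. When $\abs b\le2$, the shear acts only in the first step of the next phase. Hence $N\ge m+k'$ requires
\begin{equation}\label{e:second}
\abs{a+\xi_{n+m}\chi(b)}\le2\lambda^{-k'},\qquad\text{where }a=\lambda^{-m}y_2+h_{n+m-1}.
\end{equation}
We claim that this has probability at most $C\lambda^{m-k'}$. If $m=L$, this holds because $h_{n+m-1}$ has density $\lambda^m$ and is independent of $b$ and $\xi_{n+m}$. If $m<L$, then $\abs a\ge\lambda^{-m}/4$, and we may assume $2\lambda^{-k'}\le\lambda^{-m}/8$. Then~\eqref{e:second} forces $\chi(b)\ge\lambda^{-m}/2$, and so confines $\xi_{n+m}$ to an interval of length at most $8\lambda^{m-k'}$. This proves the claim.

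Combining the claim with~\eqref{e:first},
\[
\P(N\ge m+k')\le C\min\{\lambda^{-m},\lambda^{m-k'}\}\le C\lambda^{-(m+k')/3}.
\]
For $m+L'<k<m+2L'$ we use this with $k'=L'$, noting that $m+L'\ge k/2$.
\end{proof}

Let $\Lambda=2/\eta$ and $q_n(y)=\E\Lambda^{N_n(y)}$. By Lemma~\ref{l:escape} we can fix $\lambda$ so large that $q_n\le2$ outside $I$. Define $V_n=\Lambda q_n$ on $Z$, and $V_n=1$ elsewhere. By independence,
\[
\E V_{n+1}(S_ny)=q_n(y)\qquad\text{for all }y.
\]
If $y\in I$ then $\Psi_ny=y$, so $\E V_{n+1}(\Phi_ny)=V_n(y)/\Lambda\le\eta V_n(y)$. If $y\notin I$ then $\Psi_ny\notin I$, so $\E V_{n+1}(\Phi_ny)\le2$. This is at most $2V_n(y)$, and at most $\eta V_n(y)$ when $y\in Z$.

Since $q_n=1$ outside $\{\abs y\le10\lambda\}$, we also have
\[
\int V_{n+1}\,dx=\int q_n\,dx\le1+C\lambda^2r^2+\frac1\Lambda\int V_n\,dx.
\]
The function $V_0$ is bounded independently of $r$ and equals $1$ off $Z$. So for small $r$, induction gives $\int V_n\le2$ for all $n$. Thus~\eqref{e:drift} holds with $K=2$. Lemmas~\ref{l:harris} and~\ref{l:select} now provide an exponentially mixing realization $u$, which we fix.

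\subsection{The effect of diffusion}
\begin{proof}[Proof of Theorem~\ref{t:unstable}]
Constants may now depend on $u$, and in particular on $\lambda$ and $r$. Fix an integer $k>2M\log\lambda$. Let $i\ge k$ be large, let $L=L_i$, and put $\kappa=\nu\lambda^{-2L}$. The small number $\nu>0$ will depend on $k$ but not on $i$. Let $t_*$ be the end of the first phase of epoch $i$.

On the disc $B(0,r/4)$ the stirring and the shear vanish, so $u_t(x)=B_tx+\beta_t$ is affine there. Let $J_t$ solve $J'=B_tJ$ with $J_{t_*}=\diag(\lambda^{-L},1)$. At the end of each phase of length $L$, the matrix $J_t$ equals $J_{t_*}$ times a rotation. After $p$ steps of such a phase, its singular values are $\lambda^{p-L}$ and $\lambda^{-p}$. Hence on $[t_*,t_*+kL]$ we have
\begin{equation}\label{e:J}
\abs{J_t}\le1,\qquad\int\abs{J_t^{-1}}^2\,dt\le Ck\lambda^{2L},\qquad\int\abs{\beta_t}^2\,dt\le Ck\lambda^{-2L}.
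\end{equation}

\emph{Step 1: the initial data.} Fix $0\le\varphi\in C_c^\infty(B(0,r/8))$ with $\norm\varphi=1$. Let $\phi$ solve~\eqref{e:transport} with $\phi_{t_*}(x)=\lambda^{L/2}\varphi(J_{t_*}^{-1}x)$. This function has norm $1$ and integral $c\lambda^{-L/2}$. It is supported in the ellipse $U_0=J_{t_*}B(0,r/8)$, of area $C\lambda^{-L}$.

Follow this support backward through~\eqref{e:turn} and~\eqref{e:stretch}. For $L/2-1$ steps it stays in $B(0,r/4)$, where the flow is affine. So $\norm{\nabla\phi_{t_*-p}}\le C\lambda^{L-p}$ for $0\le p\le L/2-1$. Only a time $o(L)$ remains before that, during which Gronwall's inequality gives $\norm{\nabla\phi}\le e^{o(L)}\lambda^{L/2}$. In particular $\norm{\nabla\phi_0}\le\kappa^{-1/4-o(1)}$.

Let $\theta\ge0$ solve~\eqref{e:ad} with $\theta_0=\phi_0$. By~\eqref{e:basic}, $\norm{\theta_{t_*}-\phi_{t_*}}\le C\sqrt\nu$. For small $\nu$, Cauchy--Schwarz then gives
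\begin{equation}\label{e:mass}
\int_{U_0}\theta_{t_*}\,dx\ge c\lambda^{-L/2}.
\end{equation}

\emph{Step 2: survival.} Let $\mathcal A$ be the set of paths that lie in $J_tB(0,r/4)$ for all $t\in[t_*,t_*+kL]$. The solution of $dX=B_tX\,dt+\sqrt{2\kappa}\,dW$ with $X_{t_*}=x\in U_0$ is
\[
X_t=J_t\Bigl(J_{t_*}^{-1}x+\sqrt{2\kappa}\int_{t_*}^tJ_s^{-1}\,dW_s\Bigr).
\]
By~\eqref{e:J} and Doob's inequality, it lies in $\mathcal A$ with probability at least $1-Ck\nu$. We fix $\nu$ so that this is at least $\frac12$.

Adding the drift $\beta_t$ shifts $W$ by a path whose squared Cameron--Martin norm is $\int\abs{\beta_t}^2/(2\kappa)\,dt\le Ck/\nu$. By the Cameron--Martin formula and Cauchy--Schwarz, the new process lies in $\mathcal A$ with probability at least $p_*=\frac14e^{-Ck/\nu}$. Paths in $\mathcal A$ stay in $B(0,r/4)$, so the same bound holds for $dX=u_t(X)\,dt+\sqrt{2\kappa}\,dW$.

\emph{Step 3: conclusion.} Equation~\eqref{e:ad} is the forward equation of this last process. By~\eqref{e:mass}, $\theta_{t_*+kL}$ has mass at least $cp_*\lambda^{-L/2}$ on an ellipse of area $4\abs{U_0}$. Therefore $\norm{\theta_{t_*+kL}}\ge cp_*$, uniformly in $i$.

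The mean of $\theta$ tends to $0$ as $i\to\infty$, and $M\abs{\log\kappa}\le kL$ for large $i$. Subtracting the mean and normalizing gives the solutions in the theorem.

For these solutions, the energy identity provides $t\in[M\abs{\log\kappa}-1,M\abs{\log\kappa}]$ with $\norm{\nabla\theta_t}\le\kappa^{-1/2}$. Then
\[
\norm{\theta_t}_{H^{-1}}\ge\frac{\norm{\theta_t}^2}{\norm{\nabla\theta_t}}\ge c_M^2\kappa^{1/2}.
\]
This contradicts~\eqref{e:uniform} as $\kappa\to0$ once $\gamma'M>C+1$.
\end{proof}

\end{document}
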